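\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathptmx}
\usepackage[vmargin=3cm,hmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tropker}{\operatorname{tropker}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\sm}{\smallsetminus}

\title{A short proof of the top wedge power criterion for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

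\begin{document}

\begin{abstract}
We give a short proof of the theorem of J.~and N.~Giansiracusa that a nonzero $d$-tensor $w$ over an idempotent semifield satisfies the tropical Pl\"ucker relations exactly when the wedge power $\ext^d Q_w$ of its quotient module is free of rank one. A single induction shows that the generators of $\ext^d Q_w$ are proportional to the coordinates of $w$, whether or not $w$ is a Pl\"ucker vector. Both implications, and the recovery of $w$ from $\ext^d Q_w$, then follow by substitution. The same argument computes $\ext^d Q_w$ for every nonzero $w$.
\end{abstract}
\maketitle

\section{Introduction}

A $d$-dimensional subspace of a vector space is encoded by its $d^{\text{th}}$ exterior power, the line spanned by its Pl\"ucker vector. In tropical geometry the Pl\"ucker vectors are the valuated matroids of Dress and Wenzel \cite{DW}, and the subspaces are the tropical linear spaces of Speyer \cite{Speyer}. J.~and N.~Giansiracusa \cite{GG} supplied the corresponding exterior algebra. Using the bend relations of \cite{GG1}, they attached a module $Q_w$ to every $d$-tensor $w$ and proved that $\ext^d Q_w$ detects whether $w$ is a valuated matroid.

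The module theory of ordinary matroids was developed further by Crowley, N.~Giansiracusa and Mundinger \cite{CGM}, and the exterior algebra was extended to ordered blueprints by Jarra \cite{Jarra}. A recent survey is \cite{Lectures}. The only proof of the theorem that we know of is the original one in \cite[\S6.1]{GG}. It starts from a presentation of $\ext^d Q_w$ with generators $x_I$ indexed by $d$-element sets. Two inductions compare the vanishing of the $x_I$ with that of the coordinates $w_I$. A third argument, which uses the Pl\"ucker relations, joins any two bases by a chain of exchanges. Each implication is then checked relation by relation, according to which generators vanish.

In this paper we keep the presentation and replace the three intermediate arguments by one induction of a few lines. It requires no hypothesis on $w$, so it serves for both implications, and it leaves no cases to distinguish afterwards.

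\subsection{Summary of results}

Let $S$ be any idempotent semifield, not necessarily totally ordered, and let $V$ be a free $S$-module of finite rank. The definitions are recalled in \S\ref{sec:prelim}. The argument rests on two facts about an arbitrary $w\in\ext^d V$.
\begin{enumerate}
\item The defining relations of $\ext^d Q_w$ are the tropical Pl\"ucker relations, with $x$ in place of $w$ in the second factor of each term (Lemma \ref{lem:pres}). This is a matter of unwinding definitions, as in \cite{GG}.
\item In $\ext^d Q_w$ we have $w_Ix_J=w_Jx_I$ for all $I$ and $J$ (Lemma \ref{lem:key}).
\end{enumerate}
For $w\neq0$, the second fact gives an element $g$ with $x_I=w_Ig$ for all $I$. The defining relations thus become the Pl\"ucker relations multiplied by $g$, and we obtain the main theorem of \cite{GG} in full.

\begin{theorem*}
A nonzero $w\in\ext^d V$ is a tropical Pl\"ucker vector precisely when $\ext^d Q_w$ is free of rank one. When this holds, $(\ext^d Q_w)^\vee\subset\ext^d V$ is the line spanned by $w$, that is, the tropical Pl\"ucker vector in $\PP(\ext^d V)$ of $L_w=\tropker(-\wedge w)$.
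\end{theorem*}

The proof, in \S\ref{sec:proof}, uses only the definitions. In \S\ref{sec:arbitrary} we record what it gives when the Pl\"ucker relations fail.

\section{Preliminaries}\label{sec:prelim}

This section recalls the definitions of \cite{GG} and rewrites their relations as inequalities.

\subsection{Idempotent modules and their order}

Throughout, $S$ is a commutative semiring in which $1+1=1\neq0$ and every nonzero element is invertible. Every $S$-module is partially ordered by
\[
a\le b\iff a+b=b,
\]
with least element $0$. Linear maps preserve this order. In particular, an inequality can be multiplied by a scalar, and a nonzero scalar can be cancelled from it. Quotients of modules are taken by \emph{congruences}, the equivalence relations compatible with addition and scalar multiplication. To impose the relation $a\le b$ means to impose $a+b\sim b$. We write $M^\vee=\Hom_S(M,S)$.

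\subsection{Wedge powers}

Let $V$ have basis $e_1,\dots,e_n$, with dual basis $x_1,\dots,x_n$, and fix $0\le d\le n$. The letters $I,J,K$ always denote $d$-element subsets of $[n]=\{1,\dots,n\}$. We use $+$ and $-$ for adjoining and removing an element of a set.

The \emph{tropical Grassmann algebra} $\ext V$ is the commutative algebra $\Sym V$ modulo the relations $e_i^2\sim0$. Its degree $d$ part is free on the monomials $e_I=\prod_{i\in I}e_i$. Likewise $\ext^d V^\vee$ is free on the monomials $x_I$. We identify its dual with $\ext^d V$, so that $w=\sum w_Ie_I$ is the linear form $x_I\mapsto w_I$.

For a quotient $Q$ of $V^\vee$, the graded algebra $\ext Q$ is $\Sym Q$ modulo the relations $x_i^2\sim0$. Equivalently, it is $\ext V^\vee$ modulo the algebra congruence generated by the relations defining $Q$. We keep the name $x_I$ for the image of $x_I$ in $\ext^d Q$.

\subsection{The quotient module of a tensor}\label{sec:Qw}

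The \emph{bend relations} of $f=\sum f_ix_i\in V^\vee$ are $f\sim\sum_{i\neq j}f_ix_i$ for $j\in[n]$. In terms of the order, they read
\[
f_jx_j\le\sum_{i\neq j}f_ix_i .
\]

\begin{definition}
For $w\in\ext^d V$, the module $Q_w$ is $V^\vee$ modulo the bend relations of all forms in the image of the dual of $-\wedge w:V\to\ext^{d+1}V$. The \emph{tropical kernel} of $-\wedge w$ is $L_w=Q_w^\vee\subset V$.
\end{definition}

This image is spanned by the coordinates of the map $-\wedge w$, which are
\[
f_A=\sum_{i\in A}w_{A-i}\,x_i,\qquad A\in\tbinom{[n]}{d+1}.
\]
Both sides of the $j^{\text{th}}$ bend relation are linear in $f$, so the bend relations of the $f_A$ suffice to define $Q_w$. Hence $L_w$ is the set of vectors at which the bend relations of all the $f_A$ hold.

\subsection{Tropical Pl\"ucker vectors}

A nonzero $w\in\ext^d V$ is a \emph{tropical Pl\"ucker vector} if, for all $A\in\binom{[n]}{d+1}$, $B\in\binom{[n]}{d-1}$ and $j\in A\sm B$, the sum $\sum_{i\in A\sm B}w_{A-i}w_{B+i}$ is unchanged when the term $i=j$ is omitted. In that case $L_w$, as just described, is by definition the \emph{tropical linear space} with Pl\"ucker vector $w$.

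The substitution
\begin{equation}\label{eq:subst}
I=A-j,\qquad J=B+j
\end{equation}
is a bijection from these triples $(A,B,j)$ to the triples $(I,J,j)$ with $j\in J\sm I$, and it gives $(A\sm B)-j=I\sm J$. The tropical Pl\"ucker relations are therefore
\begin{equation}\label{eq:P}
w_I\,w_J\le\sum_{i\in I\sm J}w_{I-i+j}\,w_{J-j+i}
\qquad\text{for all $I,J$ and $j\in J\sm I$.}\tag{P}
\end{equation}
For totally ordered $S$ this is the valuated exchange axiom of \cite{DW}.

\section{Top exterior powers}

In this section we prove the theorem, and then deduce that $L_w$ determines $w$.

\subsection{The criterion}\label{sec:proof}

\begin{theorem}[{\cite[Theorem 6.1.1 and Proposition 6.2.1]{GG}}]\label{thm:main}
A nonzero $w\in\ext^d V$ satisfies \eqref{eq:P} if and only if $\ext^d Q_w\cong S$. In this case the dual of the quotient map $\ext^d V^\vee\to\ext^d Q_w$ identifies $(\ext^d Q_w)^\vee$ with the line $Sw\subset\ext^d V$.
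\end{theorem}

We need two lemmas, in which $w\in\ext^d V$ is arbitrary. The first is the presentation in \cite[Lemma 6.1.3]{GG}, reindexed, and we include its proof.

\begin{lemma}\label{lem:pres}
The module $\ext^d Q_w$ has generators $x_I$ and defining relations
\begin{equation}\label{eq:E}
w_I\,x_J\le\sum_{i\in I\sm J}w_{I-i+j}\,x_{J-j+i}
\qquad\text{for all $I,J$ and $j\in J\sm I$.}\tag{E}
\end{equation}
\end{lemma}

\begin{proof}
Multiply the bend relations of the $f_A$ by all monomials $x_B$ in $\ext V^\vee$. The module congruence generated by these products is stable under multiplication by each $x_k$, so it is the algebra congruence defining $\ext Q_w$. The products are homogeneous, so $\ext^d Q_w$ is defined by those with $|B|=d-1$.

Multiplication by $x_B$ kills the terms of $f_A$ with $i\in B$. The $j^{\text{th}}$ bend relation thus becomes trivial unless $j\in A\sm B$, when it becomes
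\[
w_{A-j}\,x_{B+j}\le\sum_{i\in(A\sm B)-j}w_{A-i}\,x_{B+i}.
\]
Under \eqref{eq:subst} this is \eqref{eq:E}.
\end{proof}

\begin{lemma}\label{lem:key}
In $\ext^d Q_w$ we have $w_Ix_J=w_Jx_I$ for all $I$ and $J$.
\end{lemma}

\begin{proof}
By symmetry it is enough to show $w_Ix_J\le w_Jx_I$, which we do by induction on $|J\sm I|$. This is clear if $I=J$ or $w_Ix_J=0$. Otherwise choose $j\in J\sm I$. The right side of \eqref{eq:E} is nonzero, so $w_K\neq0$ for some $K=I-i+j$ with $i\in I\sm J$. Then
\[
w_Kw_I\,x_J\;\le\;w_Jw_I\,x_K\;\le\;w_Kw_J\,x_I .
\]
The first step uses $w_Kx_J\le w_Jx_K$, which holds by induction because $|J\sm K|=|J\sm I|-1$. The second uses $w_Ix_K\le w_Kx_I$, which is \eqref{eq:E} for the triple $(I,K,j)$ because $I\sm K=\{i\}$. Now cancel $w_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $K$ with $w_K\neq0$ and put $g=w_K^{-1}x_K$. By Lemma \ref{lem:key},
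\begin{equation}\label{eq:g}
x_I=w_I\,g\qquad\text{for all $I$,}
\end{equation}
so $g$ generates $\ext^d Q_w$.

Suppose $\ext^d Q_w\cong S$. Under such an isomorphism the generator $g$ is a nonzero scalar. Substituting \eqref{eq:g} into \eqref{eq:E} and cancelling $g$ gives \eqref{eq:P}.

Conversely, suppose \eqref{eq:P} holds. Then $x_I\mapsto w_I$ respects \eqref{eq:E}, so it defines a linear map $\ext^d Q_w\to S$. This map sends $sg$ to $s$, so it is an isomorphism. It identifies the quotient map $\ext^d V^\vee\to\ext^d Q_w$ with the linear form $w$, whose dual is the injection $s\mapsto sw$.
\end{proof}

\begin{remark}
Several ingredients of Lemma \ref{lem:key} come from \cite[\S6.1]{GG}: the case $|J\sm I|=1$, the use of induction on exchange distance, and the identity itself when $w$ is a Pl\"ucker vector. There the vanishing of generators and the proportionality of the nonvanishing ones are proved separately, and the Pl\"ucker relations supply the intermediate set $K$. The new point is that \eqref{eq:E} supplies $K$ whenever the inequality $w_Ix_J\le w_Jx_I$ is not already trivial.
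\end{remark}

\subsection{Uniqueness of the Pl\"ucker vector}

One speaks of \emph{the} Pl\"ucker vector of a rank $d$ tropical linear space because it is unique up to a scalar. Over the tropical numbers this is proved in \cite{Speyer,MS}. Theorem \ref{thm:main} gives it over any $S$, by way of the cocircuit vectors used in \cite[Proposition 4.4.2]{GG}.

\begin{corollary}
If $w,w'\in\ext^d V$ are tropical Pl\"ucker vectors and $L_{w'}\subset L_w$, then $Sw'=Sw$.
\end{corollary}

\begin{proof}
For $B\in\binom{[n]}{d-1}$ put $\beta_B=\sum_{i\notin B}w'_{B+i}e_i$. Evaluating the bend relations of the $f_A$ at $\beta_B$ and applying \eqref{eq:subst}, we see that all the $\beta_B$ lie in $L_w$ exactly when $x_I\mapsto w'_I$ respects \eqref{eq:E}. With $w'$ in place of $w$ this condition is \eqref{eq:P} for $w'$, so every $\beta_B$ lies in $L_{w'}$, and hence in $L_w$. Thus $w'$ is a nonzero element of $(\ext^d Q_w)^\vee=Sw$.
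\end{proof}

\begin{remark}
With scalars $w'_I$ in place of the $x_I$, the relations \eqref{eq:E} are the equal rank case of the tropical incidence relations \cite{Haque,BEZ}. Lemma \ref{lem:key} is thus a form of the familiar fact that a matroid has no proper quotient of the same rank. In this form neither family is assumed to be a matroid, and one of them takes values in a module.
\end{remark}

\section{Arbitrary tensors}\label{sec:arbitrary}

In \cite[Remark 6.1.6]{GG} the authors raise the question of describing $\ext^d Q_w$ when the Pl\"ucker relations fail. They observe that it is a proper quotient of $S$ if no coordinate of $w$ vanishes. Equation \eqref{eq:g} holds for every nonzero $w$, and it answers the question in general.

\subsection{The top wedge power as a quotient of $S$}

\begin{proposition}\label{prop:general}
For nonzero $w\in\ext^d V$, let $S_w$ be the quotient of the module $S$ obtained by imposing the relations \eqref{eq:P}. Then $\ext^d Q_w\cong S_w$.
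\end{proposition}

\begin{proof}
By \eqref{eq:g}, the map $s\mapsto sg$ carries \eqref{eq:P} to \eqref{eq:E}. The map $x_I\mapsto w_I$ carries \eqref{eq:E} to \eqref{eq:P}. The induced maps between $S_w$ and $\ext^d Q_w$ exchange the generators $1$ and $g$, so they are mutually inverse.
\end{proof}

\subsection{The case of the tropical numbers}

Let $\T=(\mathbb{R}\cup\{-\infty\},\max,+)$, still written in semiring notation with neutral elements $0$ and $1$. Identifying all its nonzero elements gives the quotient $\B=\{0,1\}$. The \emph{support} of $w$ is $\{I\mid w_I\neq0\}$.

\begin{corollary}
Let $S=\T$ and $w\neq0$. Then $\ext^d Q_w$ is isomorphic to
\begin{enumerate}
\item $\T$, if $w$ is a tropical Pl\"ucker vector;
\item $\B$, if it is not, but its support is the set of bases of a matroid;
\item $0$, if its support is not the set of bases of a matroid.
\end{enumerate}
\end{corollary}

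\begin{proof}
A congruence on $\T$ that identifies a nonzero element with $0$ identifies everything with $0$. One that identifies two distinct nonzero elements has $1\sim t$ for some $t>1$, and so $1\sim t^k$ for all $k\in\mathbb{Z}$. Any $s\neq0$ satisfies $t^{-k}\le s\le t^k$ for some $k$, and then $s=s+t^{-k}\sim s+t^k=t^k\sim1$. The only quotients of $\T$ are therefore $\T$, $\B$ and $0$.

Now apply Proposition \ref{prop:general}. The quotient $S_w$ is $\T$ exactly when \eqref{eq:P} holds. It is nonzero exactly when \eqref{eq:P} holds after mapping to $\B$. The latter says that for $I,J$ in the support and $j\in J\sm I$, there is $i\in I\sm J$ with both $I-i+j$ and $J-j+i$ in the support. This symmetric exchange property characterizes the sets of bases of matroids \cite{Brualdi}.
\end{proof}

\begin{example}
Take $n=4$ and $d=2$, where \eqref{eq:P} includes $w_{12}w_{34}\le w_{23}w_{14}+w_{13}w_{24}$. For $w=e_{12}+e_{34}$ this imposes $1\le0$, and $\ext^2Q_w=0$. If $w_{12}=t>1$ and the other five coordinates equal $1$, then it imposes $t\le1$. The support is now the uniform matroid, so $\ext^2Q_w\cong\B$.
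\end{example}

\end{document}
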